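\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{\mathbb R^{n\times n}_{\mathrm{sym}}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Phase field approximation of constrained brittle fracture]{Phase field approximation of brittle fracture with unilateral constraints in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phase field models of fracture often degrade only one part of the elastic energy, in order to prevent interpenetration or to select the fracture mode. Their $\Gamma$-limit has been known in the plane. In every dimension and for every convex splitting of the energy, we obtain Griffith's functional with the corresponding constraint on the jump as a $\Gamma$-limit on uniformly bounded displacements. The degradation function is of the cohesive type introduced by Conti, Focardi and Iurlano, with a slowly diverging strength. For the non-interpenetration constraint in dimension $n\ge3$ we also remove the restriction on the strength. This identifies the $\Gamma(L^1)$-limit of the model of Amor, Marigo and Maurini at every function of bounded deformation.
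\end{abstract}
\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, a displacement $u$ of a linearly elastic body $\Omega\subset\R^n$ has energy
\begin{equation}\label{griffith}
\int_\Omega W(e(u))\,dx+\Hn(J_u).
\end{equation}
Here $e(u)$ is the strain, $W$ is the elastic energy density, and $J_u$ is the crack. This energy does not depend on the direction of the jump $[u]$, so the faces of a crack can pass through each other as easily as they separate. For small strains this is excluded by the non-interpenetration condition $[u]\cdot\nu_u\ge0$, where $\nu_u$ is the normal to $J_u$. Some materials call for stronger restrictions, such as pure sliding or pure opening. All these conditions have the form
\begin{equation}\label{constraint}
[u]\odot\nu_u\in K\qquad\Hn\text{-a.e. on }J_u,
\end{equation}
with $K$ a closed convex cone of symmetric matrices.

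In computations the crack is replaced by a phase field $v$ with values in $[0,1]$, following Ambrosio and Tortorelli \cite{AT}. To account for \eqref{constraint}, one splits the energy as $W=W^++W^-$, with $K=\{W^-=0\}$, and lets the damage act on $W^+$ alone:
\begin{equation}\label{classical}
\int_\Omega\Big((v^2+\eta_\eps)W^+(e(u))+W^-(e(u))+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)dx,\qquad \eta_\eps=o(\eps).
\end{equation}
Amor, Marigo and Maurini \cite{AMM} proposed this for non-interpenetration, with $W^-$ the energy of volumetric compression. Other splits in common use are those of \cite{LR,FR,MWH,DLM}.

If $W^-=0$, the $\Gamma$-convergence of \eqref{classical} to \eqref{griffith} is known in every dimension \cite{Ch,Iu,CC}. For the model of \cite{AMM} it was proved by Chambolle, Conti and Francfort \cite{CCF} for $n=2$ and bounded displacements; they also discuss other constraints. The later results on non-interpenetration in \cite{CSS,ADF} are planar as well. To our knowledge the three-dimensional case has remained open, and the compatibility of energy splits with the Griffith limit is described as an open problem in \cite[Section 1.1]{BMMZ}. The obstacle is the upper bound. The usual proof replaces $u$ by a function with a regular jump set, and the available density theorems do not preserve \eqref{constraint}.

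We approach the problem through an idea that Conti, Focardi and Iurlano \cite{CFI} introduced for the approximation of \emph{cohesive} fracture; see \cite{CFI2,Col} for vectorial versions. They use a degradation function of order $\eps^{1/2}$ with a pole at the undamaged state. Accordingly, for $\ell\in[1,\infty]$ we set
\begin{equation}\label{f}
f_{\eps,\ell}(s):=s\wedge\frac{\ell\,\eps^{1/2}s}{1-s}\quad(0\le s<1),\qquad f_{\eps,\ell}(1):=1,\qquad f_{\eps,\infty}(s):=s,
\end{equation}
and
\begin{equation}\label{Feps}
F_{\eps,\ell}(u,v):=\int_\Omega\Big(\big(f_{\eps,\ell}^2(v)+\eta_\eps\big)W^+(e(u))+W^-(e(u))+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)dx .
\end{equation}
The parameter $\ell$ is the strength of the material. For $\ell\ge\eps^{-1/2}$ the functional \eqref{Feps} coincides with \eqref{classical}. We assume that $W^\pm$ are convex, nonnegative and positively $2$-homogeneous, and that $W$ vanishes only at $0$. The limit functional is
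\begin{equation}\label{F}
F(u,v):=\begin{cases}\displaystyle\int_\Omega W(e(u))\,dx+\Hn(J_u)&\text{if $v=1$, $u\in SBD^2(\Omega)$, and \eqref{constraint} holds},\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{t:intro}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz open set, and let $M>0$. There is a function $L$, with $L(\eps)\to\infty$ as $\eps\to0$, such that the following holds. If $\ell_\eps\to\infty$ and $\ell_\eps\le L(\eps)$, then on the set $\{|u|\le M\}$ the functionals $F_{\eps,\ell_\eps}$ $\Gamma$-converge to $F$ in $L^1\times L^1$.
\end{theorem}

The role of \eqref{f} is to replace the missing density theorem. As in \cite{CCF}, we mollify $u$, which respects the constraint because $K$ is convex. Mollification turns every crack, however small, into a layer of large strain. With the classical degradation each such layer has to be almost fully damaged, and for a merely rectifiable crack this may cost much more than its area. With \eqref{f}, a partial damage $1-v\sim(\eps|e(u)|)^{1/2}$ makes the energy \emph{linear} in the strain. We can therefore damage fully only near a regular part of $J_u$, and pay for the rest in proportion to its total opening, which is small. The limit $\ell\to\infty$ is considered for the scalar problem in \cite[Section 7.3]{CFI}, where the upper bound is inherited from the brittle model. Here it is the cohesive model that supplies the upper bound. Iterated limits of functionals with linear growth were used earlier in \cite{ABS}.

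For the non-interpenetration constraint we can go further, and treat \eqref{classical} itself.

\begin{theorem}\label{t:classical}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded Lipschitz open set, and let $K=\{A:\tr A\ge0\}$. For every choice of $\ell_\eps\in[1,\infty]$ with $\ell_\eps\to\infty$, and in particular for the functionals \eqref{classical},
\[
\Gamma(L^1\times L^1)\text{-}\lim_{\eps\to0}F_{\eps,\ell_\eps}(u,v)=F(u,v)\qquad\text{for all }u\in BD(\Omega),\ v\in L^1(\Omega).
\]
\end{theorem}

The additional ingredient is a density theorem that preserves the sign of the normal jump. We take an unconstrained approximation and carry off the overlapping volume through thin tubes, whose area is negligible when $n\ge3$.

Each theorem has a limitation. The function $L$ comes from a diagonal argument and is not explicit, although Corollary \ref{c:min} contains a statement on iterated limits that does not involve it. The recovery sequences in Theorem \ref{t:classical} converge in $L^1$ but need not be uniformly bounded. We do not know whether Theorem \ref{t:intro} holds with $\ell_\eps=\infty$ for general $K$.

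Section \ref{s:not} collects the results that we quote. Section \ref{s:main} gives the precise form of Theorem \ref{t:intro}, together with compactness and convergence of minimizers. The lower bound is proved in Section \ref{s:lower} and the upper bound in Section \ref{s:upper}. Theorem \ref{t:classical} is proved in Section \ref{s:further}.

\section{Notation and preliminaries}\label{s:not}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. We write $a\odot b:=\frac12(a\otimes b+b\otimes a)$ and $t^\pm:=\max\{\pm t,0\}$. The letter $C$ stands for constants whose value is not tracked. All $\Gamma$-limits are taken in $L^1(\Omega;\R^n)\times L^1(\Omega)$. We use the fact that $\Gamma$-upper limits are lower semicontinuous \cite[Proposition 6.8]{DM}.

\subsection{Functions of bounded deformation}
We refer to \cite{ACDM} for the following facts. The space $BD(\Omega)$ consists of those $u\in L^1(\Omega;\R^n)$ whose symmetrized distributional gradient $Eu$ is a finite measure. It embeds compactly in $L^1$. One has
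\[
Eu=e(u)\Ln+E^ju+E^cu,\qquad E^ju=[u]\odot\nu_u\,\Hn\res J_u,
\]
and $J_u$ is countably rectifiable. The space $SBD(\Omega)$ is defined by $E^cu=0$. The space $SBD^2(\Omega)$ is defined by the further conditions $e(u)\in L^2$ and $\Hn(J_u)<\infty$, and $SBV^2$ is its analogue for the full gradient. For $u\in SBD(\Omega)$, the singular part of the distributional divergence $\Div u$ is $[u]\cdot\nu_u\,\Hn\res J_u$.

Given a unit vector $\xi$, a point $y\in\xi^\perp$ and a set $O$, put $O^\xi_y:=\{t:y+t\xi\in O\}$ and $u^\xi_y(t):=u(y+t\xi)\cdot\xi$. If $u\in BD(\Omega)$, then $u^\xi_y\in BV(\Omega^\xi_y)$ for a.e.\ $y$, and the absolutely continuous part of its derivative is $e(u)(y+t\xi)\xi\cdot\xi$. Moreover $u\in SBD(\Omega)$ if and only if, for every $\xi$, almost all $u^\xi_y$ belong to $SBV$. Finally, for a.e.\ $\xi$ and every open $O\subset\Omega$,
\begin{equation}\label{slice}
\int_{\xi^\perp}\#\big(J_{u^\xi_y}\cap O^\xi_y\big)\,dy=\int_{J_u\cap O}|\nu_u\cdot\xi|\,d\Hn .
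\end{equation}

\subsection{Approximation of jump sets}
We call a compact set $\Sigma\subset\R^n$ \emph{regular} if it is contained in finitely many graphs of $C^1$ functions defined on hyperplanes. By \cite[3.2.39]{Fe}, such a set satisfies
\begin{equation}\label{mink}
\lim_{r\to0}\frac{\Ln(\{\dist(\cdot,\Sigma)<r\})}{2r}=\Hn(\Sigma).
\end{equation}
If $u\in SBD^2(\Omega)$ and $\tau>0$, rectifiability gives a regular set $\Sigma\subset J_u$ with $\Hn(J_u\setminus\Sigma)<\tau$.

The next two theorems are needed only in Section \ref{s:further}.

\begin{theorem}[{\cite[Theorem 1.1]{Cr}}]\label{t:cr}
For every $u\in SBD^2(\Omega)$ there are $u_k\in SBV^2(\Omega;\R^n)\cap L^\infty$ such that
\[
\|u_k-u\|_{L^1}+|E(u_k-u)|(\Omega)+\|e(u_k)-e(u)\|_{L^2}+\Hn(J_{u_k}\triangle J_u)\to0 .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{CT}}]\label{t:ct}
Let $B$ be a ball and $u\in SBV^2(B;\R^n)\cap L^\infty$. There are $w_k\in SBV^2(B;\R^n)$ with the following properties.
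\begin{itemize}
\item[(a)] The set $\overline{J_{w_k}}\cap B$ is the intersection of $B$ with finitely many $(n-1)$-simplices, and it differs from $J_{w_k}$ by an $\Hn$-null set. Moreover $w_k\in W^{1,\infty}(B\setminus\overline{J_{w_k}};\R^n)$.
\item[(b)] $w_k\to u$ in $L^1$ and $\nabla w_k\to\nabla u$ in $L^2$.
\item[(c)] For every open $O\subset\subset B$ and every upper semicontinuous $\varphi\ge0$ with $\varphi(a,\nu)=\varphi(-a,-\nu)$,
\[
\limsup_k\int_{J_{w_k}\cap\overline O}\varphi([w_k],\nu_{w_k})\,d\Hn\le\int_{J_u\cap\overline O}\varphi([u],\nu_u)\,d\Hn .
\]
\end{itemize}
\end{theorem}

\section{The main results: $\Gamma$-limit, compactness and minimum problems}\label{s:main}

Let $W^\pm:\Ms\to[0,\infty)$ be convex and positively $2$-homogeneous, and suppose that $W:=W^++W^-$ is positive away from $0$. The function $N^\pm:=(W^\pm)^{1/2}$ is the gauge of the convex set $\{W^\pm\le1\}$, so it is subadditive. Hence $K:=\{W^-=0\}$ is a closed convex cone, and
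\begin{equation}\label{sub}
N^-(A+B)\le N^-(A)\quad\text{for }B\in K,\qquad C^{-1}|A|\le N^+(A)+N^-(A)\le C|A| .
\end{equation}

Fix $\eta_\eps\ge0$ with $\eta_\eps/\eps\to0$. We define $F_{\eps,\ell}$ by \eqref{Feps} on $H^1(\Omega;\R^n)\times H^1(\Omega;[0,1])$, and as $+\infty$ elsewhere. It is nondecreasing in $\ell$. For the phase field part of the energy we write
\[
P_\eps(v;O):=\int_O\Big(\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)dx\ \ge\ \int_O(1-v)|\nabla v|\,dx,
\]
and $P_\eps(v):=P_\eps(v;\Omega)$. Given $M\in(0,\infty)$, the functionals $F^M_{\eps,\ell}$ and $F^M$ agree with $F_{\eps,\ell}$ and $F$ if $\|u\|_{L^\infty}\le M$, and equal $+\infty$ otherwise.

Theorem \ref{t:intro} is part (iii) of the following statement.

\begin{theorem}\label{t:main}
Under these assumptions the following hold.
\begin{itemize}
\item[(i)] If $\eps_k\to0$, $\ell_k\to\infty$, $(u_k,v_k)\to(u,v)$ in $L^1\times L^1$ and $u\in BD(\Omega)$, then $F(u,v)\le\liminf_kF_{\eps_k,\ell_k}(u_k,v_k)$.
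\item[(ii)] For every fixed $\ell\in[1,\infty)$ one has $\Gamma\text{-}\limsup_{\eps\to0}F^M_{\eps,\ell}\le F^M$.
\item[(iii)] There is a function $L(\eps)\to\infty$, depending on $\Omega$, $W^\pm$, $M$ and $(\eta_\eps)$, such that $F^M_{\eps,\ell_\eps}$ $\Gamma$-converges to $F^M$ whenever $\ell_\eps\to\infty$ and $\ell_\eps\le L(\eps)$.
\end{itemize}
\end{theorem}

\begin{remark}
The assumptions cover the splits mentioned in the introduction.

Let $W$ be a positive definite quadratic form and let $K$ be any closed convex cone. Denote by $\Pi$ the projection onto $K$ in the norm $W^{1/2}$. One can take $W^+(A)=W(\Pi A)$ and $W^-(A)=W(A-\Pi A)$, which are the squared distances of $A$ from the polar cone and from $K$. For isotropic $W$ this gives:
\begin{itemize}
\item the model of \cite{AMM} and the constraint $[u]\cdot\nu_u\ge0$, if $K=\{\tr A\ge0\}$;
\item the model of \cite{LR} and the constraint $[u]\cdot\nu_u=0$, if $K=\{\tr A=0\}$;
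\item the masonry model of \cite{FR} and the constraint $[u]\in[0,\infty)\nu_u$, if $K=\{A\ge0\}$.
\end{itemize}
Drucker--Prager cones give splits as in \cite{DLM}. The spectral split of \cite{MWH} is also admissible when the Lam\'e constant $\lambda$ is nonnegative, and it has $K=\{A\ge0\}$.

The coefficient in \cite{CFI} is truncated at $1$ rather than at $s$. Theorems \ref{t:classical} and \ref{t:main} hold for that choice too. It is larger than \eqref{f}, so the lower bound persists, and the upper bound uses only the properties listed in \eqref{fprop} below.
\end{remark}

\begin{theorem}\label{t:comp}
Let $\eps_k\to0$, $\ell_k\in[1,\infty]$ and $\sup_kF^M_{\eps_k,\ell_k}(u_k,v_k)<\infty$. Then $v_k\to1$ in $L^2$, and a subsequence of $(u_k)$ converges to some $u\in BD(\Omega)$ in $L^p$ for every $p<\infty$.
\end{theorem}

Assume now that $\eta_\eps>0$. Let $G$ be a bounded, $L^1$-continuous functional on $\{|u|\le M\}$, for instance $G(u)=\int_\Omega|u-\z@eta|^2dx$ with $\zeta\in L^2$. Set
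\[
m_{\eps,\ell}:=\inf\,(F^M_{\eps,\ell}+G),\qquad m_0:=\inf\,(F^M+G).
\]

\begin{corollary}\label{c:min}
These infima are attained. If $\ell_\eps$ is as in Theorem \ref{t:main}(iii), then $m_{\eps,\ell_\eps}\to m_0$, and minimizers converge, up to subsequences, to minimizers of $F^M+G$. Moreover
\[
\lim_{\ell\to\infty}\liminf_{\eps\to0}m_{\eps,\ell}=\lim_{\ell\to\infty}\limsup_{\eps\to0}m_{\eps,\ell}=m_0 .
\]
\end{corollary}

\begin{proof}
For fixed $\eps$, Korn's inequality and the bound $|u|\le M$ give coercivity in $H^1\times H^1$. The integrand is continuous in $v$ and convex in the derivatives, so a minimizer exists. The assertions on $m_0$ and on $\ell_\eps$ follow from Theorems \ref{t:main}(iii) and \ref{t:comp} and \cite[Chapter 7]{DM}.

By Theorem \ref{t:main}(ii), $\limsup_\eps m_{\eps,\ell}\le m_0$ for each finite $\ell$. If the last assertion failed, there would be $\ell_k\to\infty$, $\eps_k\to0$ and $c>0$ with $m_{\eps_k,\ell_k}\le m_0-c$. This contradicts Theorems \ref{t:comp} and \ref{t:main}(i).
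\end{proof}

\section{Proof of compactness and of the lower bound}\label{s:lower}

We begin by separating the strain into an elastic part and a part whose cost is linear with slope $\ell$. The pointwise inequality behind this comes from the proof of \cite[Proposition 5.1]{CFI}.

\begin{lemma}\label{l:split}
If $\Lambda:=F_{\eps,\ell}(u,v)<\infty$, then $v\,e(u)=A+B$ with
\[
\int_\Omega W(A)\,dx+P_\eps(v)\le\Lambda,\qquad \|B\|_{L^1}\le C\Lambda/\ell .
\]
\end{lemma}

\begin{proof}
Let $D:=\{1-v>\ell\eps^{1/2}\}$, which is empty if $\ell=\infty$. Put $B:=v\,e(u)\chi_D$ and $A:=v\,e(u)-B$. Outside $D$ we have $f_{\eps,\ell}(v)=v\le1$, which gives the first estimate. On $D$,
\[
f^2_{\eps,\ell}(v)W^+(e(u))+\frac{(1-v)^2}{4\eps}\ge\ell\,v\,N^+(e(u)),\qquad \frac{(1-v)^2}{4\eps}\ge\frac{\ell^2}4 .
\]
Hence $\int_DvN^+(e(u))\le\Lambda/\ell$ and $\Ln(D)\le4\Lambda/\ell^2$. H\"older's inequality then gives $\int_DN^-(e(u))\le2\Lambda/\ell$, and we conclude by \eqref{sub}.
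\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
The bound on $P_{\eps_k}(v_k)$ gives $v_k\to1$ in $L^2$. The functions $z_k:=v_k(2-v_k)u_k$ belong to $H^1$ and satisfy
\[
|e(z_k)|\le2v_k|e(u_k)|+2M(1-v_k)|\nabla v_k| .
\]
By Lemma \ref{l:split} they are bounded in $BD(\Omega)$, so a subsequence converges in $L^1$ to some $u\in BD(\Omega)$. Since $|z_k-u_k|\le M(1-v_k)^2$ and $|u_k|\le M$, the conclusion follows.
\end{proof}

\subsection{The one-dimensional case}

\begin{lemma}\label{l:1d}
Let $I\subset\R$ be bounded and open, let $w\in BV(I)$, and let $\eps_k\to0$. Let $w_k\in H^1(I)$ and $v_k\in H^1(I;[0,1])$ satisfy $w_k\to w$ in $L^1$ and $\sup_kP_{\eps_k}(v_k;I)<\infty$. Suppose that
\[
v_kw_k'=a_k+b_k,\qquad \sup_k\|a_k\|_{L^2}<\infty,\qquad\|b_k\|_{L^1}\to0 .
\]
Then $w\in SBV(I)$, $a_k\rightharpoonup w'$ in $L^2$, and $\#J_w\le\liminf_kP_{\eps_k}(v_k;I)$.
\end{lemma}

\begin{proof}
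It suffices to consider subsequences along which $v_k\to1$ a.e., $a_k\rightharpoonup a$ in $L^2$, and the measures $\lambda_k:=(1-v_k)|v_k'|\,dt$ converge weakly$^*$ in $I$ to some $\lambda$. Set $S:=\{t\in I:\lambda(\{t\})\ge1\}$. Then
\[
\#S\le\lambda(I)\le\liminf_kP_{\eps_k}(v_k;I).
\]

Let $t\in I\setminus S$. Choose a compact interval $J\subset I$, with $t$ in its interior, such that $\lambda(J)<1$ and $v_k\to1$ at both endpoints. Integrating from each endpoint to a minimum point of $v_k$ gives
\[
(1-\min_Jv_k)^2\le\lambda_k(J)+o(1)\le\lambda(J)+o(1).
\]
Thus $1/v_k$ is bounded on $J$ for large $k$, and it tends to $1$ a.e. It follows that $w_k'=(a_k+b_k)/v_k\rightharpoonup a$ in $L^1(J)$. Therefore $Dw=a\,dt$ on $I\setminus S$. Since $S$ is finite, $w\in SBV(I)$, $w'=a$ and $J_w\subset S$.
\end{proof}

\subsection{The $n$-dimensional case}
The slicing argument follows \cite{BCDM}.

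\begin{proof}[Proof of Theorem \ref{t:main}(i)]
We may assume that $F_{\eps_k,\ell_k}(u_k,v_k)$ converges to a finite limit, so that $v=1$. Write $v_ke(u_k)=A_k+B_k$ as in Lemma \ref{l:split}. After passing to a subsequence, $A_k\rightharpoonup A$ in $L^2$ and
\[
\sum_k\big(\|B_k\|_{L^1}+\|u_k-u\|_{L^1}\big)<\infty .
\]

Fix a unit vector $\xi$. For $y\in\xi^\perp$ let $w_k:=(u_k)^\xi_y$ and $w:=u^\xi_y$. Let $a_k$, $b_k$, $\tilde v_k$ be the restrictions of $A_k\xi\cdot\xi$, $B_k\xi\cdot\xi$, $v_k$ to the line $y+\R\xi$. For a.e.\ $y$ we have $\tilde v_kw_k'=a_k+b_k$, and $w_k\to w$, $b_k\to0$ in $L^1$. By Fatou's lemma, for a.e.\ $y$ the remaining hypotheses of Lemma \ref{l:1d} hold along some subsequence. So almost all slices are in $SBV$, and $u\in SBD(\Omega)$.

Let $\kappa>0$, let $O\subset\Omega$ be open, and let $\phi\in L^2(\Omega)$ have restriction $\tilde\phi$ to the line. For a.e.\ $y$,
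\begin{align*}
\int_{\Omega^\xi_y}|w'-\tilde\phi|^2dt&\le\liminf_k\Big(\int_{\Omega^\xi_y}|a_k-\tilde\phi|^2dt+\kappa P_{\eps_k}(\tilde v_k;\Omega^\xi_y)\Big),\\
\#(J_w\cap O^\xi_y)&\le\liminf_k\Big(P_{\eps_k}(\tilde v_k;O^\xi_y)+\kappa\int_{O^\xi_y}|a_k|^2dt\Big).
\end{align*}
Indeed, when a right-hand side is finite, Lemma \ref{l:1d} applies along a subsequence that realizes it. We integrate in $y$, use Fatou's lemma, and let $\kappa\to0$.

The first inequality yields
\[
\|e(u)\xi\cdot\xi-\phi\|_{L^2}^2\le\liminf_k\|A_k\xi\cdot\xi-\phi\|_{L^2}^2 .
\]
In particular $e(u)\in L^2$. Replace $\phi$ by $t\phi$, expand the squares, and let $t\to\pm\infty$. This gives $e(u)\xi\cdot\xi=A\xi\cdot\xi$ for each $\xi$, that is, $A=e(u)$. By convexity,
\begin{equation}\label{bulk}
\int_\Omega W(e(u))\,dx\le\liminf_k\int_\Omega W(A_k)\,dx .
\end{equation}

The second inequality and \eqref{slice} yield, for a.e.\ $\xi$ and every open $O$,
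\[
\int_{J_u\cap O}|\nu_u\cdot\xi|\,d\Hn\le\liminf_kP_{\eps_k}(v_k;O).
\]
The right-hand side is superadditive on disjoint open sets. Taking the supremum over a countable dense set of directions, as in \cite[Lemma 15.2]{Br}, we obtain
\begin{equation}\label{surf}
\Hn(J_u)\le\liminf_kP_{\eps_k}(v_k).
\end{equation}
Lemma \ref{l:split}, \eqref{bulk} and \eqref{surf} give the required bound on the energy.

It remains to verify \eqref{constraint}. Along a subsequence, $N^-(e(u_k))\rightharpoonup\omega$ in $L^2$. Being sublinear, $N^-$ is the supremum of countably many linear forms $\sigma_j$. Passing to the limit in distributions in $\sigma_j(e(u_k))\le N^-(e(u_k))$, we find $\sigma_j(Eu)\le\omega\Ln$. Hence $\sigma_j([u]\odot\nu_u)\le0$ $\Hn$-a.e.\ on $J_u$ for all $j$. This says that $N^-([u]\odot\nu_u)=0$.
\end{proof}

\section{Proof of the upper bound}\label{s:upper}

In this section we use only the following properties of the degradation function $f=f_{\eps,\ell}$:
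\begin{equation}\label{fprop}
f\text{ is nondecreasing},\qquad f(0)=0,\qquad f\le1,\qquad f(s)\le\frac{\ell\eps^{1/2}}{1-s}.
\end{equation}
The next proposition is the central estimate. It charges a regular set $\Sigma$ by its area, and the rest of the crack by its total opening.

\begin{proposition}\label{p:upper}
Let $u\in SBD^2(\Omega)\cap L^\infty$ satisfy \eqref{constraint}. Let $\Sigma\subset\overline\Omega$ be a regular set, let $\theta\in(0,1)$, and put $m:=|E^ju|(\Omega\setminus\Sigma)$. There are $(u_\eps,v_\eps)\to(u,1)$ in $L^1\times L^1$, with $\|u_\eps\|_{L^\infty}\le\|u\|_{L^\infty}$, such that for every $\ell\in[1,\infty)$
\begin{multline}\label{upper}
\limsup_{\eps\to0}F_{\eps,\ell}(u_\eps,v_\eps)\le\Big(\|N^+(e(u))\|_{L^2}+C\ell\sqrt m\Big)^2+\int_\Omega W^-(e(u))\,dx\\
+(1+\theta)\Hn(\Sigma)+\frac{C}{\theta^2}\,m .
\end{multline}
The constant $C$ depends only on $\Omega$ and $W^\pm$. If $m=0$, then \eqref{upper} holds also for $\ell=\infty$, with the terms containing $m$ omitted.
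\end{proposition}

\begin{proof}
Set $\delta:=\theta\eps$.

\emph{Step 1. The displacement.} Since $\partial\Omega$ is Lipschitz, there are finitely many $\phi_i\in C_c^\infty(\R^n;[0,1])$ with $\sum_i\phi_i=1$ near $\overline\Omega$, and probability densities $\rho^i\in C^\infty_c(B_1)$, such that for small $\delta$
\[
x-\delta\spt\rho^i\subset\Omega\qquad\text{for all }x\in\overline\Omega\cap\spt\phi_i .
\]
Near the boundary it suffices to take $-\spt\rho^i$ inside an interior cone. Write $\rho^i_\delta:=\delta^{-n}\rho^i(\cdot/\delta)$. For a function or measure $\mu$ on $\Omega$, extended by zero, define
\[
T_\delta\mu:=\sum_i\phi_i\,(\mu*\rho^i_\delta).
\]
Let $u_\eps:=T_\delta u$. Then $u_\eps\in C^\infty(\overline\Omega;\R^n)$, $\|u_\eps\|_{L^\infty}\le\|u\|_{L^\infty}$, and $u_\eps\to u$ in $L^2(\Omega)$. In $\Omega$ we have $e(u_\eps)=a_\eps+q_\eps+p_\eps$, where
\begin{gather*}
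a_\eps:=T_\delta e(u)+\sum_i\nabla\phi_i\odot(u*\rho^i_\delta),\\
q_\eps:=T_\delta(E^ju\res\Sigma),\qquad p_\eps:=T_\delta\big(E^ju\res(\Omega\setminus\Sigma)\big).
\end{gather*}
Since $\sum_i\nabla\phi_i=0$ in $\Omega$, we have $a_\eps\to e(u)$ in $L^2(\Omega)$. The fields $q_\eps$ and $p_\eps$ take values in $K$, because $K$ is a closed convex cone. Hence \eqref{sub} gives
\begin{equation}\label{u1}
\limsup_{\eps\to0}\int_\Omega W^-(e(u_\eps))\,dx\le\lim_{\eps\to0}\int_\Omega W^-(a_\eps)\,dx=\int_\Omega W^-(e(u))\,dx .
\end{equation}
Moreover $e(u_\eps)$ is bounded in $L^1$, and it is $O(1/\delta)$ in $L^\infty$. Therefore
\begin{equation}\label{u2}
\eta_\eps\int_\Omega W^+(e(u_\eps))\,dx=O(\eta_\eps/\delta)\to0 .
\end{equation}

\emph{Step 2. Full damage near $\Sigma$.} Let $d:=\dist(\cdot,\Sigma)$ and
\[
v^\Sigma_\eps:=1-\exp\Big(-\frac{(d-\delta)^+}{2\eps}\Big),
\]
with $v^\Sigma_\eps:=1$ if $\Sigma$ is empty. This function vanishes wherever $q_\eps\ne0$. Since $|\nabla d|\le1$,
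\[
P_\eps(v^\Sigma_\eps)\le\frac1{2\eps}\int_\Omega e^{-(d-\delta)^+/\eps}dx=\frac1{2\eps}\int_0^\infty\Ln\big(\Omega\cap\{d<\eps(\theta+t)\}\big)\,e^{-t}dt .
\]
By \eqref{mink} and the boundedness of $\Omega$, the ratio $\Ln(\Omega\cap\{d<r\})/r$ is bounded for $r>0$. Dominated convergence and \eqref{mink} then give
\begin{equation}\label{u3}
\limsup_{\eps\to0}P_\eps(v^\Sigma_\eps)\le(1+\theta)\Hn(\Sigma).
\end{equation}

\emph{Step 3. Partial damage near the rest of the crack.} Let $\mu:=|E^ju|\res(\Omega\setminus\Sigma)$. Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$, and put
\[
h_\eps(x):=\delta^{-n}\int\psi^2\Big(\frac{x-y}\delta\Big)d\mu(y),\qquad v^\mu_\eps:=\big(1-\sqrt{\eps h_\eps}\,\big)^+ .
\]
Then $|p_\eps|\le Ch_\eps$ and $\int h_\eps\,dx\le Cm$. The function $\sqrt{h_\eps}$ is the $L^2(\mu)$ norm of $\delta^{-n/2}\psi((x-\cdot)/\delta)$. It is therefore Lipschitz, and
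\[
\big|\nabla\sqrt{h_\eps}\big|^2(x)\le\delta^{-n-2}\int|\nabla\psi|^2\Big(\frac{x-y}\delta\Big)d\mu(y)\qquad\text{for a.e. }x .
\]
Consequently
\begin{equation}\label{u4}
P_\eps(v^\mu_\eps)\le\frac14\int h_\eps\,dx+\eps^2\int\big|\nabla\sqrt{h_\eps}\big|^2dx\le\frac C{\theta^2}\,m .
\end{equation}
Where $\eps h_\eps\ge1$ we have $f_{\eps,\ell}(v^\mu_\eps)=0$. Where $h_\eps=0$ we have $p_\eps=0$. At all other points \eqref{fprop} gives $f^2_{\eps,\ell}(v_\eps^\mu)\le\ell^2/h_\eps$. Thus
\begin{equation}\label{u5}
\int_\Omega f^2_{\eps,\ell}(v^\mu_\eps)\,|p_\eps|^2dx\le C\ell^2\int h_\eps\,dx\le C\ell^2m .
\end{equation}

\emph{Step 4. Conclusion.} Let $v_\eps:=v^\Sigma_\eps\wedge v^\mu_\eps$. Then $P_\eps(v_\eps)\le P_\eps(v^\Sigma_\eps)+P_\eps(v^\mu_\eps)$, and in particular $v_\eps\to1$ in $L^1$. We have $f_{\eps,\ell}(v_\eps)\,q_\eps=0$. By \eqref{fprop} and the subadditivity of $N^+$,
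\[
f_{\eps,\ell}(v_\eps)\,N^+(e(u_\eps))\le N^+(a_\eps)+Cf_{\eps,\ell}(v^\mu_\eps)\,|p_\eps| .
\]
Taking $L^2$ norms and using \eqref{u1}--\eqref{u5}, we obtain \eqref{upper}. If $m=0$, then $p_\eps=0$ and $v^\mu_\eps=1$. In that case the last property in \eqref{fprop} is not used, and the estimate holds for $\ell=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii) and (iii)]
Let $F^M(u,1)<\infty$ and $\ell<\infty$. Given $\tau>0$, choose a regular set $\Sigma\subset J_u$ with $\Hn(J_u\setminus\Sigma)<\tau$. Then $m\le2M\tau$. Letting first $\tau\to0$ and then $\theta\to0$ in \eqref{upper} proves (ii).

For (iii), the set $\{(u,F^M(u,1)):F^M(u,1)<\infty\}$ is a subset of the separable metric space $L^1\times\R$. Choose functions $u^j$ such that the pairs $(u^j,F^M(u^j,1))$ are dense in it. By (ii) there is a strictly decreasing sequence $\bar\eps_i\to0$ with the following property. For all $j\le i$ and $\eps\le\bar\eps_i$ there is a pair $(u,v)$ such that
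\[
\|u-u^j\|_{L^1}+\|v-1\|_{L^1}\le\frac1i,\qquad F^M_{\eps,i}(u,v)\le F^M(u^j,1)+\frac1i .
\]
Define $L(\eps):=i$ for $\bar\eps_{i+1}<\eps\le\bar\eps_i$, and $L(\eps):=1$ for $\eps>\bar\eps_1$.

Suppose that $\ell_\eps\le L(\eps)$. By monotonicity in $\ell$, the $\Gamma$-upper limit of $F^M_{\eps,\ell_\eps}$ is at most $F^M$ at each $(u^j,1)$. By lower semicontinuity and the choice of the $u^j$, it is at most $F^M$ everywhere.

If also $\ell_\eps\to\infty$, the lower bound follows from (i). Indeed, by Theorem \ref{t:comp} the limit of any sequence with bounded energy belongs to $BD(\Omega)$, and it satisfies $|u|\le M$.
\end{proof}

\section{Further results: the classical model}\label{s:further}

From now on $K=\{\tr A\ge0\}$, so that \eqref{constraint} reads $[u]\cdot\nu_u\ge0$. Proposition \ref{p:upper} needs no restriction on $\ell$ when the jump set lies in a regular set. We show that such displacements are dense in energy when $n\ge3$.

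\begin{theorem}\label{t:dens}
Let $n\ge3$, and let $u\in SBD^2(\Omega)$ satisfy $[u]\cdot\nu_u\ge0$. There are $u_k\in SBV^2(\Omega;\R^n)\cap L^\infty$ with $[u_k]\cdot\nu_{u_k}\ge0$, and compact sets $\Sigma_k\subset\overline\Omega$, each contained in finitely many hyperplanes, such that $u_k\in W^{1,\infty}(\Omega\setminus\Sigma_k;\R^n)$ and
\[
u_k\to u\ \text{ in }L^1,\qquad e(u_k)\to e(u)\ \text{ in }L^2,\qquad\limsup_k\Hn(\Sigma_k)\le\Hn(J_u).
\]
\end{theorem}

\subsection{Transport of volume through thin tubes}
For an $(n-1)$-simplex $T$, let $\delta_T$ be the probability measure proportional to $\Hn\res T$. We use an identity familiar from the lowest order Raviart--Thomas element.

Let $S$ be a nondegenerate $n$-simplex, and let $p$, $q$ be two of its vertices. Let $T_p$ be the face opposite to $q$, and $T_q$ the face opposite to $p$. The field $z:=\frac{q-p}{n\Ln(S)}\chi_S$ satisfies
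\begin{equation}\label{move}
\Div z=\delta_{T_p}-\delta_{T_q},\qquad\|z\|_{L^1}=\frac{|q-p|}n .
\end{equation}
Indeed, $q-p$ is tangent to all the other faces. Its component along the inner normal to $T_p$ is the height $n\Ln(S)/\Hn(T_p)$ of $S$ over $T_p$. The same holds for $p-q$ and $T_q$.

\begin{lemma}\label{l:tube}
Let $n\ge3$, let $B$ be a ball of radius $R$, and let $T\subset B$ be an $(n-1)$-simplex of diameter $d$. There are $n$-simplices $S_1,\dots,S_{2n}$ and vectors $c_j$ such that $z:=\sum_jc_j\chi_{S_j}$ satisfies
\[
\Div z=\delta_T\ \text{ in }B,\qquad\sum_j\Hn(\partial S_j)\le Cd^{n-1},\qquad\|z\|_{L^1}\le CR,
\]
with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
Let $T=[p_1,\dots,p_n]$. Since $n\ge3$, we can choose $r\in(0,d)$ with $Rr^{n-2}\le d^{n-1}$. Let $x'$ be a point at distance $4R$ from the centre of $B$. Choose $q_1,\dots,q_n\in B_r(p_1)$ and $q_1',\dots,q_n'\in B_r(x')$, and put
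\[
S_j:=[q_1,\dots,q_j,p_j,\dots,p_n],\qquad S_{n+j}:=[q'_1,\dots,q'_j,q_j,\dots,q_n],\qquad j=1,\dots,n .
\]
For a generic choice of the points, all these simplices are nondegenerate.

Apply \eqref{move} on $S_j$ to the vertices $p_j$, $q_j$, and on $S_{n+j}$ to the vertices $q_j$, $q_j'$. Let $z$ be the sum of the $2n$ resulting fields. The divergences telescope to $\delta_T-\delta_{T'}$, where $T'=[q_1',\dots,q_n']$ lies outside $B$. The $L^1$ bound follows from \eqref{move}.

The simplices $S_1,\dots,S_n$ lie in a ball of radius $d$. The others lie in the $r$-neighbourhood of the segment $[p_1,x']$, which is a convex set with surface area at most $C(Rr^{n-2}+r^{n-1})\le Cd^{n-1}$. Surface area is monotone under inclusion of convex sets, so the area bound follows.
\end{proof}

\subsection{Density and $\Gamma$-convergence}

\begin{proof}[Proof of Theorem \ref{t:dens}]
Fix $\tau>0$. We measure the area and the volume of interpenetration of a function $w$ by
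\[
\alpha(w):=\Hn\big(\{x\in J_w\cap\overline\Omega:\ [w]\cdot\nu_w\le0\}\big),\qquad\beta(w):=\int_{J_w\cap\overline\Omega}([w]\cdot\nu_w)^-d\Hn .
\]

\emph{Step 1. Opening the crack slightly.} Choose finitely many $C^1$ graphs
\[
\Gamma_i=\{x:\ x\cdot\xi_i=\gamma_i(x-(x\cdot\xi_i)\xi_i)\},\qquad|\xi_i|=1,
\]
and compact sets $Z_i\subset\Gamma_i\cap J_u$ with $\Hn(J_u\setminus\bigcup_iZ_i)<\tau$. Take $\phi_i\in C_c^\infty(\Omega;[0,1])$ such that $\phi_i=1$ on $Z_i$ and
\[
\sum_i\Hn\big((\Gamma_i\cap\spt\phi_i)\setminus Z_i\big)<\tau .
\]
Let $U_i$ be the region above $\Gamma_i$ in the direction $\xi_i$, and set $\zeta:=\sum_i\phi_i\chi_{U_i}\xi_i$. The singular part of $\Div\zeta$ is nonnegative, and it has positive density on $\bigcup_iZ_i$. Hence, for $t>0$ small, $u^1:=u+t\zeta$ satisfies
\begin{gather*}
\|u^1-u\|_{L^1}+\|e(u^1)-e(u)\|_{L^2}<\tau,\qquad\Hn(J_{u^1})<\Hn(J_u)+\tau,\\
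\alpha(u^1)<2\tau,\qquad\beta(u^1)=0 .
\end{gather*}

\emph{Step 2. Approximation without the constraint.} Let $u^1_k$ be the sequence that Theorem \ref{t:cr} gives for $u^1$. Strong convergence in $BD$ implies that the normal jumps converge in $L^1(\Hn)$. Together with $\Hn(J_{u^1_k}\triangle J_{u^1})\to0$, this gives $\beta(u^1_k)\to0$ and $\limsup_k\alpha(u_k^1)\le\alpha(u^1)$.

Fix $k$ large and a ball $B\supset\supset\Omega$ of radius $R$. By local reflections across the Lipschitz boundary, $u^1_k$ extends to a function in $SBV^2(B;\R^n)\cap L^\infty$ whose jump set meets $\partial\Omega$ in an $\Hn$-null set. Apply Theorem \ref{t:ct} to the extension, with $O=\Omega$ and with the three integrands $1$, $\chi_{\{a\cdot\nu\le0\}}$ and $(a\cdot\nu)^-$. We obtain a function $w$ on $B$ with property (a) of that theorem and
\begin{equation}\label{w}
\begin{gathered}
\|w-u\|_{L^1(\Omega)}+\|e(w)-e(u)\|_{L^2(\Omega)}<\tau,\qquad\Hn(J_w\cap\overline\Omega)<\Hn(J_u)+\tau,\\
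\alpha(w)<2\tau,\qquad\beta(w)<\tau .
\end{gathered}
\end{equation}

\emph{Step 3. Covering the set of interpenetration.} The jump set of $w$ lies in a finite union $H$ of distinct hyperplanes. Let $H_0$ be the union of their pairwise intersections, which is a closed $\Hn$-null set. Every point of $(H\setminus H_0)\cap B$ is the centre of a ball on each half of which $w$ is Lipschitz. Thus $[w]\cdot\nu_w$, taken to be $0$ outside $J_w$, is bounded and continuous on $(H\setminus H_0)\cap B$.

Let $b$ be its negative part, and let $Y:=\overline\Omega\cap\overline{\{b>0\}}$. This is a compact subset of $\overline{J_w}$, and $[w]\cdot\nu_w\le0$ on $Y\setminus H_0$. By property (a), $\Hn(Y)\le\alpha(w)$.

Subdivide each hyperplane into congruent simplices of fixed shape and diameter $d$. Let $T_1,\dots,T_I$ be those that meet $Y$; they lie in $B$ when $d$ is small. Let $b_i$ be the supremum of $b$ on $T_i\setminus H_0$. Then
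\begin{equation}\label{dom}
b\le\sum_ib_i\chi_{T_i}\qquad\Hn\text{-a.e. on }H\cap\Omega .
\end{equation}
Since $Y$ is compact and $b$ is bounded and continuous off $H_0$, dominated convergence gives, as $d\to0$,
\[
\sum_i\Hn(T_i)\to\Hn(Y),\qquad\sum_ib_i\Hn(T_i)\to\int_Yb\,d\Hn\le\beta(w).
\]
We fix $d$ so small that
\begin{equation}\label{small}
\sum_i\Hn(T_i)<2\tau,\qquad\sum_ib_i\Hn(T_i)<\tau .
\end{equation}

\emph{Step 4. Removing the overlap.} Let $z_i$ be the field that Lemma \ref{l:tube} gives for $T_i$, and define on $\Omega$
\[
\tilde u:=w+\sum_ib_i\Hn(T_i)\,z_i .
\]
This is a bounded function in $SBV^2(\Omega;\R^n)$ with $e(\tilde u)=e(w)$. The singular part of $\Div\tilde u$ in $\Omega$ is
\[
[w]\cdot\nu_w\,\Hn\res J_w+\sum_ib_i\,\Hn\res T_i,
\]
which is nonnegative by \eqref{dom}. So $[\tilde u]\cdot\nu_{\tilde u}\ge0$.

Let $\Sigma$ be the part of $\overline\Omega$ that lies in $\overline{J_w}$ or on the boundary of one of the $n$-simplices used in the fields $z_i$. Then $\tilde u\in W^{1,\infty}(\Omega\setminus\Sigma;\R^n)$. Since $d^{n-1}=C\Hn(T_i)$, Lemma \ref{l:tube}, \eqref{w} and \eqref{small} give
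\[
\Hn(\Sigma)\le\Hn(J_u)+C\tau,\qquad\|\tilde u-u\|_{L^1}+\|e(\tilde u)-e(u)\|_{L^2}\le C(1+R)\tau,
\]
with $C$ depending only on $n$. Taking $\tau=1/k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classical}]
The lower bound is Theorem \ref{t:main}(i). Since $F_{\eps,\ell}\le F_{\eps,\infty}$, it suffices to bound the $\Gamma$-upper limit $F''$ of $F_{\eps,\infty}$.

Let $F(u,1)<\infty$, and let $u_k$ and $\Sigma_k$ be as in Theorem \ref{t:dens}. Proposition \ref{p:upper} applies to $u_k$ and $\Sigma_k$ with $m=0$. Letting $\theta\to0$, we get
\[
F''(u_k,1)\le\int_\Omega W(e(u_k))\,dx+\Hn(\Sigma_k).
\]
The lower semicontinuity of $F''$ then yields $F''(u,1)\le F(u,1)$.
\end{proof}

\begin{remark}
Theorem \ref{t:classical} does not extend beyond $BD(\Omega)$ if one simply replaces $SBD^2$ in \eqref{F} by the generalized space $GSBD^2$ used in \cite{CC}.

Suppose that $\Omega$ contains a ball centred at $0$. In this ball take $T=[p_1,\dots,p_n]$ with linearly independent vertices. Moving each $p_j$ in turn to $p_j/2$, we obtain from \eqref{move} a piecewise constant field $z$ with $\Div z=\delta_T-\delta_{T/2}$. The function
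\[
u(x):=\sum_{j\ge0}2^{j(n-1)}z(2^jx)
\]
is integrable and piecewise constant, with $\Hn(J_u)<\infty$ and $[u]\cdot\nu_u\ge0$. However, $\Div u$ equals $\delta_T$ minus the Dirac mass at $0$.

For this cone, $N^-(A)$ is a positive multiple of $(\tr A)^-$. Hence along any sequence of bounded energy the negative part of the divergence is bounded in $L^2$. No such sequence converges to $u$ in $L^1$, so the $\Gamma$-limit at $(u,1)$ is infinite.
\end{remark}

\end{document}
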